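\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\IF}[1]{1_{\{#1\}}}
\newcommand{\fm}{\mathfrak m}

\begin{document}
\title[Wetting for planar gradient fields]{A note on the wetting transition for planar gradient fields with general interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two-dimensional gradient fields above an attractive hard wall undergo a wetting transition in two settings: 1) all convex interactions, hard cores included, and 2) a large class of non-convex interactions, which contains all those with second derivative bounded above, all confining even polynomials, and their uniformly continuous perturbations. For weak pinning the number of contacts is at most of the order of the perimeter, with an exponential tail.
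\end{abstract}
\maketitle

\section{Introduction}
A massless interface above a hard wall is pushed away by entropy. For the 2D Gaussian field in a box of size $N$, the resulting height is of order $\log N$ \cite{BDG}. Rewarding contacts with the wall has the opposite effect. One speaks of a wetting transition when a positive density of contacts appears only above a strictly positive value of the reward. Chalker \cite{Ch} established such a transition for the discrete SOS model. For real heights, Caputo and Velenik \cite{CV} proved it for SOS-type interactions in every dimension and for the Gaussian field in dimension $2$. They observed that the latter proof extends to interactions $\Psi$ with $c\le\Psi''\le1/c$. The Gaussian field in dimension $3$ or more has no transition \cite{BDZ,CM,GL}. Later work gave pathwise estimates in both regimes \cite{V04,V07}, and the critical point of the low temperature discrete SOS model \cite{La}; see \cite{V06} for a review.

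The field without a wall is by now understood for quite general interactions \cite{MP,Se}. To our knowledge, however, the existence of a wetting transition for real-valued planar fields has remained confined to the SOS-type (Lipschitz or concave) and uniformly convex cases. The Gaussian proof in \cite{CV} uses a uniform bound, taken from \cite{DMRR}, on the height next to a pinned site. The known proofs of such bounds need the FKG inequality together with Gaussian estimates of the fluctuations.

In this note we prove that there is a transition in dimension $2$ for \emph{every} convex interaction, for instance $x^4$ or the hammock potential. We also prove it for many non-convex interactions, for instance double wells, where FKG is not available. Neither proof uses an upper bound on the variance of the field. Both rest on a Mermin--Wagner estimate, which limits the force that a planar surface can transmit from one site to large distances.

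\section{Results}
Let $\Lambda_N=\{-N,\dots,N\}^2$, $N\ge1$. Throughout, $\Psi:\R\to\R\cup\{+\infty\}$ is even and finite near $0$, and $f=e^{-\Psi}$ is bounded and integrable. Each nearest neighbour edge $e$ has a fixed orientation, and $\nabla_e\phi$ is the increment of $\phi$ along $e$. We put $\phi=0$ outside $\Lambda_N$, and products over $e$ run over the edges meeting $\Lambda_N$.

As in \cite{CV}, we consider two probability measures on $[0,\infty)^{\Lambda_N}$. The \emph{square well} of width $a>0$ and depth $b>0$ is
$$
\mu_N(\mathrm d\phi)\propto\prod_e f(\nabla_e\phi)\prod_{x\in\Lambda_N}e^{b\IF{\phi_x\le a}}\dd\phi_x ,
$$
and its strength is $\eps=ae^b$. The \emph{$\delta$-pinning} of strength $\eps>0$ is
$$
\mu_N(\mathrm d\phi)\propto\prod_e f(\nabla_e\phi)\prod_{x\in\Lambda_N}\bigl(\mathrm d\phi_x+\eps\delta_0(\mathrm d\phi_x)\bigr),
$$
and in this case we set $a=0$. The number of pinned sites and their density are
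$$
\nu_N=\sum_{x\in\Lambda_N}\IF{\phi_x\le a},\qquad
\rho=\limsup_{N\to\infty}\frac{\mu_N(\nu_N)}{|\Lambda_N|}.
$$

\begin{thm}\label{thm_convex}
Let $\Psi$ be convex. There are $\eps_0>0$ and $C<\infty$, depending only on $\Psi$, such that for both kinds of pinning, and all $\eps<\eps_0$, $N\ge1$ and $M>0$,
\begin{equation}\label{eq_main}
\mu_N(\nu_N>M)\le e^{CN}(\eps/\eps_0)^M .
\end{equation}
Consequently $\rho=0$ for $\eps<\eps_0$.
\end{thm}

\begin{thm}\label{thm_nonconvex}
The same conclusion holds if $\Psi=U+V$, where $V$ is uniformly continuous and $U\in C^2(\R)$ is even and satisfies one of the following:
\begin{enumerate}
\item[(i)] $\sup U''<\infty$;
\item[(ii)] for some $p>2$ and $c>0$, we have $U'(x)\ge cx^{p-1}$ and $U''(x)\le c^{-1}x^{p-2}$ for all large $x$.
\end{enumerate}
\end{thm}

Strong pinning gives $\rho>0$, by the argument of \cite{CV}. Indeed, let $Z^\eps$ be the $\delta$-pinning partition function. Pinning all sites gives $Z^\eps\ge(c\eps)^{|\Lambda_N|}$, and integrating along a spanning tree gives $Z^1\le C^{|\Lambda_N|}$. It remains to note that $\log Z^\eps$ is convex in $\log\eps$, with derivative $\mu_N(\nu_N)$. Thus, for all the interactions above, the $\delta$-pinning model has a critical point $0<\eps_c<\infty$.

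\medskip\noindent
{\bf Remarks.} 1. Theorem~\ref{thm_convex} assumes no smoothness, strict convexity or growth bound. Theorem~\ref{thm_nonconvex} covers all non-constant even polynomials bounded below, all uniformly continuous interactions, and the Gaussian mixtures for which gradient Gibbs states are not unique \cite{BK}. Neither theorem extends to $d\ge3$, since both apply to the Gaussian interaction.

2. One would like the statement for an arbitrary interaction, and we do not obtain this. For example, non-convex interactions with a hard core are not covered. What is missing there is control of the steep edges near a site conditioned to be pinned.

3. Several tools are borrowed. Section~\ref{sec_chalker} is the argument of \cite{Ch,CV}. The two-sided shift is Pfister's \cite{Pf}. The treatment of the rough part of an interaction as a dilute set of marked edges is due to Ioffe, Shlosman and Velenik \cite{ISV}; see \cite{MP} for another approach to hard cores. Removing the wall by pushing the field up appears, for the Gaussian field, in \cite{V07}, where it is attributed to Giacomin. Pinned sites are sent below the wall, in a different way, in \cite{La}.

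\section{Proof of Theorem~\ref{thm_convex}}
We write $\Lambda=\Lambda_N$ and $\partial\Lambda=\Lambda_{N+1}\setminus\Lambda_N$. Distances are in the sup norm, and $B(y,k)$ is the closed ball. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $\Psi$.

\subsection{Two steps common to both theorems}
Lower all heights by $a$. The partition function becomes
$$
Z_N[\pi]=\sum_{A\subset\Lambda}\int\prod_ef(\nabla_e\phi)\prod_{x\in A}\pi(\mathrm d\phi_x)\prod_{x\in\Lambda\setminus A}\IF{\phi_x>0}\dd\phi_x ,
$$
with $\phi=-a$ outside $\Lambda$. Here $\pi$ is $\eps\delta_0$, or $e^b$ times Lebesgue measure on $[-a,0]$. In both cases $\pi$ has mass $\eps$, and $a\le\eps$. Let $Z_N^+$ be the partition function with wall and boundary condition at $0$ and no pinning. We shall find $\eps_0\in(0,1]$ such that
\begin{equation}\label{eq_goal}
Z_N[\pi]\le e^{CN}Z_N^+
\end{equation}
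for all $a\le\eps_0$ and every measure $\pi$ on $[-a,0]$ of mass $\eps\le\eps_0$. In our two models $Z_N[\pi]\ge Z_N^+$, so \eqref{eq_goal} gives
$$
\mu_N\bigl((\eps_0/\eps)^{\nu_N}\bigr)=\frac{Z_N[\eps_0\pi/\eps]}{Z_N[\pi]}\le e^{CN}.
$$
Markov's inequality then yields \eqref{eq_main}.

The second step is a logarithmic cutoff which is constant across a given set of edges. Fix a site $y$, and let $|e|$ be the larger of the distances from $y$ to the endpoints of $e$. Let $m\ge1$ and $n=2^m$. A set of edges $\omega$ is \emph{$m$-sparse around $y$} if every self-avoiding path of $n$ edges in $B(y,n^2)$ has at most $n/2$ edges in $\omega$. If this fails, then $\omega$ contains a \emph{witness}, that is, a subset of such a path with more than $n/2$ edges. There are at most $9n^48^n$ possible witnesses.

\begin{lem}\label{lem_cutoff}
If $\omega$ is $m$-sparse around $y$, there is $u:\Z^2\to[0,1]$, determined by $y$, $m$ and the edges of $\omega$ in $B(y,n^2)$, such that $u=1$ on $B(y,n)$, $u(x)=0$ for $|x-y|\ge n^2$, and
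$$
\nabla_eu=0\ \text{ for }e\in\omega,\qquad|\nabla_eu|\le\frac4{m|e|}\ \text{ for all }e .
$$
\end{lem}

\begin{proof}
Give length $0$ to the edges of $\omega$ and length $4/(m|e|)$ to the others. Let $u(x)$ be the positive part of $1$ minus the resulting distance from $B(y,n)$ to $x$. It suffices to show that a self-avoiding path from $B(y,n)$ to $\{|x-y|=n^2\}$ has length at least $1$. For $k=n,2n,4n,\dots,n^2/2$, consider the $k$ steps following its first visit to $\{|x-y|=k\}$. These $m$ segments are edge-disjoint. Each lies in $B(y,2k)$ and has at least $k/2$ edges outside $\omega$, so it has length at least $1/m$.
\end{proof}

\subsection{Reduction to one pinned site}\label{sec_chalker}
For the rest of this section $\Psi$ is convex and $\Psi(0)=0$. Put $R=\sup\{x:f(x)>0\}\in(0,\infty]$. The values $\Psi(\pm R)$ play no role, so we take $\Psi$ lower semicontinuous. The weight $\prod_ef(\nabla_e\phi)$ is log-supermodular. Hence, with any single-site weights, the field satisfies the FKG inequality and is stochastically increasing in its boundary values \cite{KR}.

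For $A\subset\Lambda$, let $W=A\cup\partial\Lambda$. Let $Z(A,s)$ be the partition function of positive heights on $\Lambda\setminus A$, with values $s$ on $W$. It is enough to find $t,c\in(0,1]$ such that
\begin{equation}\label{eq_compare}
Z(A,s')\ge c^{|W|}Z(A,s)\qquad\text{for all }A\text{ and all }s,s'\in[-t,0]^W.
\end{equation}
Indeed, lower all heights in $Z_N^+$ by $t$ and decompose according to $A=\{x\in\Lambda:\phi_x\le0\}$. This gives
$$
Z_N^+\ge c^{|\partial\Lambda|}\sum_A(ct)^{|A|}\sup_{s\in[-t,0]^W}Z(A,s),
$$
which implies \eqref{eq_goal} with $\eps_0=ct$.

If $\Psi$ is Lipschitz, \eqref{eq_compare} is immediate. We therefore assume that $\Psi(x)/x\to\infty$ as $x\to\infty$. On the torus $\T=(\Z/2L\Z)^2$, $L\ge2$, let $\mu^+$ be the field with $\phi_0=0$, conditioned to be non-negative everywhere.

\begin{prop}\label{prop_one}
There is $R_1\in(0,R)$ such that $\mu^+(\phi_v\le R_1)\ge1/2$ for all $L$ and all neighbours $v$ of $0$.
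\end{prop}

To deduce \eqref{eq_compare}, choose $t\le1$ with $R_1+t<R$. Let $v\in\Lambda\setminus A$ be adjacent to $x\in W$, and embed $\Lambda_{N+1}$ in a large torus with origin at $x$. Under $\mu^+$ the heights outside $\Lambda\setminus A$ are non-negative. So on $\Lambda\setminus A$, the measure $\mu^+$ dominates the Gibbs measure associated with $Z(A,s)$. The latter thus gives probability at least $1/2$ to $\{\phi_v\le R_1\}$. By FKG, it gives probability at least $2^{-4|W|}$ to the intersection of these events over all such $v$. On this intersection, replacing $s$ by $s'$ multiplies the weight by at least $f(R_1+t)^{4|W|}$. This proves \eqref{eq_compare}.

The rest of the section proves Proposition~\ref{prop_one}. We replace the wall by a force $K$ pulling the origin down, and show that the origin is then the lowest site with probability bounded away from zero.

\subsection{The field with a point force}
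Let $K>0$, and let $\bar\phi$ be the average of $\phi$ over $\T$. For $\alpha=(\alpha_e)$ put
$$
Z(\alpha)=\int e^{K\bar\phi}\prod_ef(\nabla_e\phi+\alpha_e)\prod_{x\ne0}\mathrm d\phi_x,\qquad\phi_0=0 ,
$$
the product being over the edges of $\T$. This is finite because $\Psi$ is superlinear. Let $\mu$ be the probability measure corresponding to $Z(0)$. It has no wall.

The automorphism $x\mapsto z-x$ exchanges $0$ and $z$. The change of variables $\phi'_x=\phi_{z-x}-\phi_z$ therefore shows that the density $p_z$ of $\phi_z$ satisfies $p_z(-s)=e^{-Ks}p_z(s)$. So for $z\ne0$ and $m\ge0$,
\begin{equation}\label{eq_exchange}
\mu(\phi_z\le0)\le\tfrac12,\qquad\mu(\phi_z\le-m)\le e^{-Km}.
\end{equation}

Call \emph{cut} the set of $2L$ edges joining two consecutive columns, or two consecutive rows, of $\T$.

\begin{lem}\label{lem_stress}
There are numbers $\tau_e\ge0$, whose sum over any cut is at most $K/2$, such that $Z(\alpha)\le Z(0)\exp(\sum_e\tau_e|\alpha_e|)$ for all $\alpha$.
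\end{lem}

\begin{proof}
The functions $\inf_y\{\Psi(y)+k(x-y)^2\}$ increase to $\Psi$ as $k\to\infty$. They are even, convex, superlinear and $C^1$, with derivatives of at most linear growth. By dominated convergence, and compactness of the set of admissible $\tau$, we may assume that $\Psi$ has these properties.

Marginals of log-concave functions are log-concave \cite{Pr}, so $\log Z$ is concave. Its gradient at $0$ is $-\sigma$, where $\sigma_e=\mu(\Psi'(\nabla_e\phi))$. The inequality thus holds with $\tau_e=|\sigma_e|$.

A cut and the opposite cut split $\T$ into two halves $\T_-\ni0$ and $\T_+$, exchanged by a reflection $\theta$. Let $E$ be the union of the two cuts, oriented from $\T_-$ to $\T_+$. Translating the heights in $\T_+$ gives $Z(s1_E)=e^{-Ks/2}Z(0)$, so $\sum_{e\in E}\sigma_e=K/2$. It remains to show that $\sigma_e\ge0$ on $E$. We use a reflection argument in the spirit of \cite{MMS,Sh}.

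View $\mu$ as a measure on heights modulo constants, with tilt $e^{K(\bar\phi-\phi_0)}$. For $x\in\T_-$ write $\phi_x=S_x-Y_x$ and $\phi_{\theta x}=S_x+Y_x$. Given $S$ modulo constants, the density of $Y$ is proportional to
$$
e^{KY_0}\prod_{e\subset\T_-}f(\nabla_eS+\nabla_eY)f(\nabla_eS-\nabla_eY)\prod_{(x,\theta x)\in E}f(2Y_x).
$$
The factor attached to $e\subset\T_-$ is even and log-concave in $\nabla_eY$, hence non-increasing in $|\nabla_eY|$. Given also $|Y|$, the signs of $Y$ therefore form a ferromagnetic Ising model in a non-negative field. By Griffiths' first inequality each sign has non-negative mean. Thus $\sigma_{(x,\theta x)}=\mu(\Psi'(2Y_x))\ge0$.
\end{proof}

\subsection{Marked edges}
Put $\ell=\min(1,R/4)$ and $F(x)=f(x-2\ell)+f(x)+f(x+2\ell)$. Since $f$ is non-increasing in $|x|$ and $f(2\ell)>0$,
\begin{equation}\label{eq_F}
f(x+s)\le CF(x)\qquad\text{for }|s|\le\ell .
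\end{equation}
For every $\eta>0$ we can write $f=\zeta^2+h$, where $\zeta$ is smooth with compact support in $(-R,R)$, $h\ge0$ is bounded away from $0$ on the support of $\zeta$, and
\begin{equation}\label{eq_h}
\frac1{2\ell}\int_{-\ell}^\ell h(x+s)\dd s\le\eta F(x)\qquad\text{for all }x.
\end{equation}
To see this, note that for $|x|\ge2\ell$ the left side is at most $f(|x|-\ell)$. If $R<\infty$, this vanishes for $|x|>R+\ell$. If $R=\infty$, it is at most $\eta f(|x|-2\ell)$ for large $|x|$, by superlinearity. On the remaining compact interval $F$ is bounded below, so it suffices to make $\int h$ small. This is possible because $f$ is continuous and positive on $(-R,R)$.

Call a site odd if the sum of its coordinates is odd. Every edge has exactly one odd endpoint, and the origin is not odd. Given numbers $\eta_v>0$ for the odd sites $v$, use on each edge $e\ni v$ the decomposition $f=\zeta_e^2+h_e$ with $\eta=\eta_v$. Then $\mu$ is the $\phi$-marginal of the probability density
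$$
P(\phi,\omega)=\frac{e^{K\bar\phi}}{Z(0)}\prod_{e\notin\omega}\zeta_e^2(\nabla_e\phi)\prod_{e\in\omega}h_e(\nabla_e\phi),
$$
where $\omega$ is a set of marked edges. Put $\tau_v=\sum_{e\ni v}\tau_e\le2K$.

Let $S$ be a set of edges with distinct odd endpoints. In the integral giving $P(S\subset\omega)$, translate the heights at these endpoints by independent uniform variables in $[-\ell,\ell]$, and average. The tilt changes by a factor of at most $e^K$. At each such endpoint, apply \eqref{eq_h} to the edge of $S$ and \eqref{eq_F} to the other three edges. Then expand the four factors $F$ and use Lemma~\ref{lem_stress}. The result is
\begin{equation}\label{eq_rare}
P(S\subset\omega)\le e^K\prod_{v}C_0\,\eta_v\,e^{2\tau_v},
\end{equation}
where $v$ runs over the odd endpoints of $S$, and $C_0$ does not depend on $K$.

Call an odd site $v$, and its four edges, \emph{heavy} if $\tau_v>1$. Put $\eta=16^{-8}/(C_0e^2)$. Choose $\eta_v=\eta e^{-4K}$ at heavy sites and $\eta_v=\eta$ elsewhere. A witness has at least $n/8$ distinct odd endpoints. So for $n=2^m$ with $n^2<L$,
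\begin{equation}\label{eq_sparse}
P(\omega\text{ is not $m$-sparse around }0)\le9e^Kn^42^{-n}.
\end{equation}
By Lemma~\ref{lem_stress}, $B(0,k)$ contains at most $4Kk$ heavy sites. Hence, with $|e|$ measured from the origin,
\begin{equation}\label{eq_heavy}
\sum_{e\text{ heavy}}|e|^{-2}\le CK .
\end{equation}

\subsection{Proof of Proposition~\ref{prop_one}}
Let $|z|>4$. Define $m$ by $4^m<|z|\le4^{m+1}$, and put $n=2^m$. Let $\beta_e=4/|e|$ for $e\subset B(0,n^2)$ and $\beta_e=0$ otherwise, and set
$$
g_e(x)=\min_{|s|\le\beta_e}|\zeta_e(x+s)\zeta_e(x-s)|\le\zeta_e^2(x).
$$
The function $s\mapsto\zeta_e(x+s)\zeta_e(x-s)$ is even, with bounded second derivative. Since $h_e$ is bounded below on the support of $\zeta_e$, we get
$$
f\le g_e+(1+c_e\beta_e^2)h_e .
$$
Here $c_e$ takes two values, and depends on $K$ only if $e$ is heavy. By \eqref{eq_heavy}, $\sum_ec_e\beta_e^2\le C_1m+C(K)$, where $C_1$ is \emph{independent of $K$}. Expanding over the edges,
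$$
\mu(\phi_z\le0)\le e^{C_1m+C(K)}\sum_\omega\int_{\{\phi_z\le0\}}\frac{e^{K\bar\phi}}{Z(0)}\prod_{e\notin\omega}g_e(\nabla_e\phi)\prod_{e\in\omega}h_e(\nabla_e\phi)\dd\phi .
$$
The integrand is at most $P(\phi,\omega)$, so \eqref{eq_sparse} bounds the contribution of the sets $\omega$ which are not $m$-sparse.

For sparse $\omega$, take $u$ from Lemma~\ref{lem_cutoff} and put $w=m(1-u)$. Then $w_0=0$, $w_z=m$, $|\nabla_ew|\le\beta_e$, and $\nabla w=0$ on $\omega$. The integrand is therefore at most
$$
\sqrt{P(\phi+w,\omega)\,P(\phi-w,\omega)} .
$$
By Cauchy--Schwarz and \eqref{eq_exchange}, the sparse sets contribute at most $\mu(\phi_z\le-m)^{1/2}\le e^{-Km/2}$. Now fix $K=2C_1+6\log4$. We obtain
$$
\mu(\phi_z\le0)\le C|z|^{-3},
$$
uniformly in $L$. Together with FKG and \eqref{eq_exchange}, this gives
$$
\mu(\phi\ge0)\ge\prod_{z\ne0}\max\bigl(\tfrac12,1-C|z|^{-3}\bigr)\ge c_1>0 .
$$

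Finally, apply \eqref{eq_rare} to the single edge $\{0,v\}$, with a new value of $\eta_v$ so small that $C_0\eta_ve^{5K}\le c_1/2$. Let $[-R_1,R_1]\subset(-R,R)$ contain the support of the corresponding $\zeta$. The edge is marked whenever $\phi_v>R_1$, so $\mu(\phi_v>R_1\mid\phi\ge0)\le1/2$. The measure $\mu(\,\cdot\mid\phi\ge0)$ has an increasing density with respect to $\mu^+$, and hence dominates it. This proves the proposition, and Theorem~\ref{thm_convex}. \qed

\section{Proof of Theorem~\ref{thm_nonconvex}}
We prove \eqref{eq_goal} by transforming configurations. Some pinned sites can be lowered through the wall, together with a neighbourhood, at bounded cost. Each of the others can be lifted off the wall, with a gain large enough to record its position relative to the nearest pinned site. We first remove the sites of the second kind, and then lower all the remaining ones at once.

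\subsection{Loose and stuck sites}
Let $\delta=10^{-3}$. A mollification of $V$ is uniformly close to $V$ and has bounded first and second derivatives. Adding it and a constant to $U$ preserves (i) or (ii). We may thus assume that
$$
f=g+h,\qquad g=e^{-U},\qquad\delta g\le h\le3\delta g .
$$
In this section,
$$
H(\phi)=\sum_eU(\nabla_e\phi),\qquad P(\phi,\omega)=\prod_{e\notin\omega}g(\nabla_e\phi)\prod_{e\in\omega}h(\nabla_e\phi).
$$
When $\phi$ is modified, $P$ changes by the same factor as $e^{-H}$, up to a factor $3$ for each marked edge whose gradient changes. In case (ii), $U(x)-cx^p$ is eventually increasing for small $c$, and therefore
\begin{equation}\label{eq_mono}
U(x')\le U(x)-c(|x|-|x'|)_+^p+C\qquad\text{if }|x'|\le\max(|x|,3).
\end{equation}

For $A\subset\Lambda$, let $\fm_A$ be the measure on pairs $(\phi,\omega)$ given by
$$
P(\phi,\omega)\prod_{x\in A}\pi(\mathrm d\phi_x)\prod_{x\in\Lambda\setminus A}\IF{\phi_x>0}\dd\phi_x .
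$$
The total masses of these measures add up to $Z_N[\pi]$. Heights on $A\cup\partial\Lambda$ lie in $[-1,0]$.

We use three constants: an integer $\kappa$, then $D$, then $K$, to be chosen in this order. In case (i), $\kappa=D=1$. For $j\ge1$ put $m_j=2^{j-1}$ and $n_j=2^{m_j}$, so that $n_{j+1}=n_j^2$. Let
$$
B_0(y)=B(y,1),\qquad B_j(y)=B(y,\kappa n_{j+1})\quad(j\ge1).
$$
For $y\in A$, let $r_A(y)$ be the distance from $y$ to $(A\setminus\{y\})\cup\partial\Lambda$. Scale $0$ is always \emph{available} at $y$, and scale $j\ge1$ is available if $r_A(y)>2\kappa n_{j+1}$. In the latter case $B_j(y)\subset\Lambda$. If $j,j'$ are available at distinct sites $y,y'\in A$, then
\begin{equation}\label{eq_disjoint}
B_j(y)\cap B_{j'}(y')=\emptyset\qquad\text{unless }j=j'=0 .
\end{equation}

We now attach some quantities to a site $y$. At scale $0$, let $u_0=1_{\{y\}}$. In case (ii) put $\Phi_0=1$, and in case (i) put
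$$
\Phi_0=\sum_{x\sim y}U'(\phi_x-\phi_y)\IF{|\phi_x-\phi_y|>3}.
$$
Let $j\ge1$ with $B_j(y)\subset\Lambda$. In case (i) put $\Theta_j=0$. In case (ii), let $\Theta_j$ be the seminorm
$$
\Theta_j(\phi)=\max_{n_j\le k\le n_{j+1}}\Bigl(k^{-2}\sum_{e\subset B(y,k)}|\nabla_e\phi|^p\Bigr)^{1/p},
$$
the maximum being over integers. If $\omega$ is $m_j$-sparse around $y$, let $u_j$ be the function of Lemma~\ref{lem_cutoff}, and set
$$
\Phi_j=-\frac{\mathrm d}{\mathrm dt}H(\phi+tu_j)\Big|_{t=0},\qquad X_j=\max(\Phi_j-K,\ \Theta_j-D).
$$
Otherwise set $X_j=+\infty$. The quantity $\Phi_j$ measures the force transmitted across scale $j$. Note that $X_j$ depends only on the gradients and marks in $B(y,n_{j+1})$.

If $\omega$ is $m_j$-sparse around $y$ and $\Theta_j(\phi)\le D+1$, then
\begin{equation}\label{eq_taylor}
\frac{\mathrm d^2}{\mathrm dt^2}H(\phi+tu_j)\le\frac{C_2}{m_j}\qquad\text{for }|t|\le m_j+3,
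\end{equation}
where $C_2$ depends on $D$ but not on $K$. Indeed, $|t\nabla_eu_j|\le16$. So $U''(\nabla_e\phi+t\nabla_eu_j)$ is at most $C$ in case (i), and at most $C(1+|\nabla_e\phi|^p)$ in case (ii). The gradient of $u_j$ is supported on $m_j$ dyadic shells, and each shell contributes at most $C(1+(D+1)^p)/m_j^2$ (with $p=2$ in case (i)).

We call $y\in A$ \emph{loose} if $\Phi_0\le0$, or if $X_j\le0$ for some available $j\ge1$. Otherwise $y$ is \emph{stuck}.

\subsection{Removing one stuck site}
\begin{lem}\label{lem_remove}
The constants $\kappa,D,K$ can be chosen so that the following holds. Let $y\in A$, and let $J$ be the largest scale available at $y$. There is a Markov kernel which maps the restriction of $\fm_A$ to $\{y\text{ is stuck}\}$ to a measure bounded by
$$
C\eps\,r_A(y)^{-3}\,\fm_{A\setminus\{y\}} .
$$
It changes gradients and marks only on edges inside $B_J(y)$. If $J=0$, it only moves $\phi_y$ into $[1,2]$.
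\end{lem}

\begin{proof}
Let $\vartheta$ be uniform on $[1,2]$. The \emph{basic move} replaces $\phi_y$ by $\vartheta$. It increases $H$ by at most $C$. In case (ii) this follows from \eqref{eq_mono}, since all heights are at least $-1$. In case (i), the edges with gradient at most $3$ in absolute value contribute at most $C$. The other edges contribute at most $-(\vartheta-\phi_y)\Phi_0+C\le C$, because $\Phi_0>0$. Integrating the old value of $\phi_y$ against $\pi$, we see that the image measure is at most $C\eps\,\fm_{A\setminus\{y\}}$. This settles the case $J=0$, where $r_A(y)\le8\kappa$.

Now let $J\ge1$, $m=m_J$ and $n=n_J$. As $r_A(y)\le2\kappa n^4$, it suffices to obtain the bound $C\eps n^{-12}\fm_{A\setminus\{y\}}$. Since $X_J>0$, there are three cases, which we bound separately.

\smallskip\noindent
\emph{(a) $\omega$ is not $m$-sparse.} Make the basic move, and erase the marks of the first witness contained in $\omega$, in some fixed order. The weight before the erasure is at most $(3\delta)^{n/2}$ times the weight after it. Summing over witnesses, the image is at most $C\eps\,n^48^n(3\delta)^{n/2}\fm_{A\setminus\{y\}}$. This suffices, since $8\sqrt{3\delta}<1/2$.

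\smallskip\noindent
\emph{(b) $\omega$ is $m$-sparse and $\Theta_J>D$.} This occurs only in case (ii). Let $k\ge n$ be the smallest radius attaining the maximum in $\Theta_J$. Make the basic move, and call the result $\phi$ again. For $D>6$,
$$
\sum_{e\subset B(y,k)}|\nabla_e\phi|^p\ge(D-6)^pk^2 .
$$
Put $q=\kappa k$ and $G_x=q-|x-y|$. On $B(y,q)$, where all heights are now positive, replace $\phi$ by
$$
\phi'=\max\bigl(\phi,(\phi+G)/2\bigr).
$$
Sites at distance $q$ from $y$ do not move. On each edge of $B(y,q)$ we have $|\nabla_e\phi'|\le\max(|\nabla_e\phi|,1)$. Let $\kappa\ge8$ and $w=\min(\phi,q/2)$. On $B(y,k)$ we have $G\ge q/2$, so there
$$
|\nabla_e\phi'|\le|\nabla_e\phi|-\tfrac12|\nabla_ew|+\tfrac12 .
$$
The map $\phi\mapsto\phi'$ is injective, with Jacobian at least $2^{-|B(y,q)|}$. By \eqref{eq_mono},
\begin{equation}\label{eq_cone}
2^{-|B(y,q)|}\,\frac{P(\phi',\omega)}{P(\phi,\omega)}\ge\exp\Bigl(c\sum_{e\subset B(y,k)}|\nabla_ew|^p-Cq^2\Bigr),
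\end{equation}
with $c,C$ independent of $\kappa$ and $D$.

If $\phi\le q/2$ on $B(y,k)$, the sum in \eqref{eq_cone} is at least $(D-6)^p\kappa^{-2}q^2$. Otherwise $w$ has oscillation at least $q/2-2\ge q/4$ on $B(y,k)$. For $p>2$, Morrey's inequality, applied to the piecewise affine interpolation of $w$, states that
$$
\Bigl(\max_{B(y,k)}w-\min_{B(y,k)}w\Bigr)^p\le Ck^{p-2}\sum_{e\subset B(y,k)}|\nabla_ew|^p .
$$
The sum is then at least $c\kappa^{p-2}q^2$. Choose $\kappa$, and then $D$, so that the right side of \eqref{eq_cone} is at least $e^{q^2}$ in both situations. The image measure is then at most $C\eps\sum_{k\ge n}e^{-k^2}\fm_{A\setminus\{y\}}$.

\smallskip\noindent
\emph{(c) $\omega$ is $m$-sparse, $\Theta_J\le D$ and $\Phi_J>K$.} Replace $\phi$ by $\phi+tu_J$, where $t=m+\vartheta-\phi_y\in[m,m+3]$. No height decreases. For fixed $\omega$ and fixed old value of $\phi_y$, the map from $(\phi_{\Lambda\setminus A},\vartheta)$ to the new heights is injective, with Jacobian $1$. By \eqref{eq_taylor}, $H$ decreases by at least $(K-8C_2)m$. The gradients of marked edges are unchanged. Taking $K=8C_2+12\log2$ gives the bound $\eps n^{-12}\fm_{A\setminus\{y\}}$.
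\end{proof}

\subsection{Removing all stuck sites}
A loose site $y$ stays loose when Lemma~\ref{lem_remove} is applied to another site $y'$. Indeed, available scales stay available. By \eqref{eq_disjoint}, the quantity which makes $y$ loose could change only if both scales involved are $0$ and $y'\sim y$. But then $|\phi_{y'}-\phi_y|\le3$ before and after the move, so $\Phi_0$ does not change.

For $r=1,\dots,N+1$ in turn, sweep through $\Lambda$ in a fixed order. Remove the visited site $y$ if it belongs to the current set $A$, is stuck, and has $r_A(y)=r$. The distance $r_A(y)$ can only increase, and it is at most $N+1$. So a site which is never removed is visited, in some sweep $r$, at a moment when $r_A(y)=r$. It is loose from then on. Hence all sites of the final set $A'$ are loose.

Join each removed site to a nearest other site of $A\cup\partial\Lambda$ at the time of its removal, breaking ties by a fixed rule. This produces a forest with roots in $A'\cup\partial\Lambda$. The length of the link from a site to its parent is the number of the sweep in which it was removed. The forest therefore determines the order of the removals.

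By Lemma~\ref{lem_remove}, the total mass of the histories with a given $A'$ and a given forest is at most $\fm_{A'}(\text{all sites are loose})$ times the product, over the links $\{x,x'\}$, of $C\eps|x-x'|^{-3}$. Take $\eps_0$ so small that
$$
\gamma:=\sum_{x\in\Z^2\setminus\{0\}}C\eps|x|^{-3}\le1/e .
$$
Let $t_k$ be the sum of these products over the trees in $\Z^2$ with a given root and depth at most $k$. Then $t_0=1$ and $t_{k+1}\le e^{\gamma t_k}$, so $t_k\le e$ for all $k$. We conclude that
\begin{equation}\label{eq_phase1}
Z_N[\pi]\le e^{|\partial\Lambda|}\sum_{A\subset\Lambda}e^{|A|}\,\fm_A(\text{all sites of $A$ are loose}).
\end{equation}

\subsection{Lowering the loose sites}
Let $Z_N^+(\lambda)$ be the partition function with wall at $0$, boundary condition $\lambda$ and no pinning. We show that, for $\eps_0$ small,
\begin{equation}\label{eq_phase2}
\sum_{A\subset\Lambda}e^{|A|}\,\fm_A(\text{all sites of $A$ are loose})\le Z_N^+(2-a).
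\end{equation}
Each site will be lowered at its first suitable scale. We soften this rule, so that the scale can be recovered afterwards at bounded cost. For $j\ge1$ let $p_j=\min(1,(1-X_j)_+)$, and define
$$
w_0(y;\phi)=\IF{\Phi_0\le0},\qquad w_j(y;\phi)=p_j\prod_{1\le i<j}(1-p_i).
$$
At a loose site, the sum of $w_j$ over the available scales is at least $1$. Insert this sum for each $y\in A$ on the left of \eqref{eq_phase2}, and expand the product.

Consider a non-zero term, with scales $(j_y)_{y\in A}$. Let $u^y$ be the function $u_{j_y}$ around $y$, and put $S(y,j_y)=\{x:u^y(x)>0\}$. Choose $\psi_y$, $y\in A$, independently and uniformly in $[-2,-1]$, and set
$$
\psi=\phi-\sum_{y\in A}t_yu^y,\qquad t_y=\phi_y-\psi_y\in[0,2].
$$
This configuration has three properties.

First, $P(\phi,\omega)\le C^{|A|}P(\psi,\omega)$. If $j_y\ge1$, then $X_{j_y}<1$, and by \eqref{eq_taylor} the move at $y$ increases $H$ by at most $2(K+1)+2C_2$. If $j_y=0$, we are in case (i), and the edges at $y$ with $|\nabla_e\phi|>3$ contribute at most $t_y\Phi_0+C\le C$. Its other edges have bounded gradients before and after the move. By \eqref{eq_disjoint}, only edges of this last kind can be affected by two moves.

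Second, let $j=j_y\ge1$. Since $u_j=1$ on $B(y,n_j)$, we have $p_i(\psi)=p_i(\phi)$ for $1\le i<j$. By \eqref{eq_taylor} and the bound $\Theta_j(u_j)\le C/m_j$, we also have $X_j(\psi)\le X_j(\phi)+C/m_j$. Hence
$$
w_j(y;\phi)\le\widehat w_j(y;\psi):=w_j(y;\psi)+C/m_j .
$$
Put $\widehat w_0=1$, and $\widehat w_j=0$ for those $j\ge1$ with $B_j(y)\not\subset\Lambda$. Since $\sum_{j\ge1}w_j\le1$ and $\sum_{j\ge1}1/m_j=2$, we have $\sum_j\widehat w_j(y;\psi)\le C$ for every $y$, $\psi$ and $\omega$.

Third, $\psi\ge-2$, and the family $(y,j_y)_{y\in A}$ is a \emph{cover} of $E=\{x\in\Lambda:\psi_x<0\}$. By this we mean that $A\subset E$, that the sets $S(y,j_y)$ are disjoint and their union contains $E$, and that $y$ is the strict minimum point of $\psi$ on $S(y,j_y)$. The last claim holds because $\psi_x>-t_y\ge\psi_y$ at all other sites $x$ of this set.

For fixed $\phi_A$ and $\psi_A$, the map $\phi_{\Lambda\setminus A}\mapsto\psi_{\Lambda\setminus A}$ is a translation. Integrating $\phi_A$ against $\pi$, we bound the left side of \eqref{eq_phase2} by
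$$
\sum_\omega\int_{\{\psi\ge-2\}}P(\psi,\omega)\sum_{\text{covers of }E}\ \prod_{y\in A}C\eps\,\widehat w_{j_y}(y;\psi)\dd\psi .
$$
Take $\eps_0$ so small that $C\eps\sum_j\widehat w_j\le1$. We claim that, for fixed $(\psi,\omega)$, the sum over the covers of any set $E\subset\Lambda$ is at most $1$. This is clear for $E=\emptyset$. Otherwise fix a minimum point $y$ of $\psi$ on $E$. By strict minimality, every cover contains a pair $(y,j)$. Deleting this pair leaves a cover of $E\setminus S(y,j)$. The claim follows by induction on $|E|$.

Summing over $\omega$ and raising all heights by $2$ gives \eqref{eq_phase2}.

\subsection{The boundary condition}
In view of \eqref{eq_phase1} and \eqref{eq_phase2}, it remains to show that $Z_N^+(\lambda)\le e^{CN}Z_N^+$ for $\lambda\in[1,2]$. For $x\ge0$,
$$
\int_{\lambda-1}^{\lambda+1}f(x-\xi)\dd\xi\ge cf(x-\lambda).
$$
In case (i) this follows from Jensen's inequality and $U''\le C$. In case (ii) it follows from \eqref{eq_mono}, on restricting to $\xi\ge\lambda$. In $Z_{N+1}^+$, restrict the heights on $\partial\Lambda$ to $[\lambda-1,\lambda+1]$. The edges not meeting $\Lambda$ then have weights bounded below, and each site of $\partial\Lambda$ has at most one neighbour in $\Lambda$. Therefore
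$$
Z_N^+(\lambda)\le e^{CN}Z_{N+1}^+ .
$$

Finally, let $Z_{n,k}^+$ be the analogue of $Z_N^+$ for the rectangle $\{-n,\dots,n\}\times\{-k,\dots,k\}$. For a column of heights $\xi\in[0,\infty)^{2k+1}$, let $Q(\xi)$ be the product of $f$ over its $2k+2$ vertical edges. Define
$$
\mathcal T(\xi,\xi')=\sqrt{Q(\xi)Q(\xi')}\prod_if(\xi_i-\xi_i'),\qquad v(\xi)=\sqrt{Q(\xi)}\prod_if(\xi_i).
$$
The kernel $\mathcal T$ is symmetric, so $Z_{n,k}^+=\|\mathcal T^nv\|_2^2$. By Young's inequality, its operator norm on $L^2$ is at most $(\sup f)^{2k+2}(\int f)^{2k+1}$. Hence $Z_{n+1,k}^+\le e^{Ck}Z_{n,k}^+$. Using this once in each direction gives $Z_{N+1}^+\le e^{CN}Z_N^+$. This proves \eqref{eq_goal}, and Theorem~\ref{thm_nonconvex}. \qed

\begin{thebibliography}{99}
\bibitem{BK} M. Biskup, R. Koteck\'y, \emph{Phase coexistence of gradient Gibbs states}, Probab. Theory Related Fields 139 (2007), 1--39.
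\bibitem{BDG} E. Bolthausen, J.-D. Deuschel, G. Giacomin, \emph{Entropic repulsion and the maximum of the two-dimensional harmonic crystal}, Ann. Probab. 29 (2001), 1670--1692.
\bibitem{BDZ} E. Bolthausen, J.-D. Deuschel, O. Zeitouni, \emph{Absence of a wetting transition for a pinned harmonic crystal in dimensions three and larger}, J. Math. Phys. 41 (2000), 1211--1223.
\bibitem{CV} P. Caputo, Y. Velenik, \emph{A note on wetting transition for gradient fields}, Stochastic Process. Appl. 87 (2000), 107--113; arXiv:math/9909057.
\bibitem{Ch} J. T. Chalker, \emph{The pinning of an interface by a planar defect}, J. Phys. A 15 (1982), L481--L485.
\bibitem{CM} L. Coquille, P. Mi{\l}o\'s, \emph{Note on Bolthausen--Deuschel--Zeitouni's paper on the absence of a wetting transition for a pinned harmonic crystal in dimensions three and larger}, arXiv:1703.01479.
\bibitem{DMRR} F. Dunlop, J. Magnen, V. Rivasseau, P. Roche, \emph{Pinning of an interface by a weak potential}, J. Stat. Phys. 66 (1992), 71--98.
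\bibitem{GL} G. Giacomin, H. Lacoin, \emph{Disorder and wetting transition: the pinned harmonic crystal in dimension three or larger}, Ann. Appl. Probab. 28 (2018), 577--606.
\bibitem{ISV} D. Ioffe, S. Shlosman, Y. Velenik, \emph{2D models of statistical physics with continuous symmetry: the case of singular interactions}, Comm. Math. Phys. 226 (2002), 433--454.
\bibitem{KR} S. Karlin, Y. Rinott, \emph{Classes of orderings of measures and related correlation inequalities I}, J. Multivariate Anal. 10 (1980), 467--498.
\bibitem{La} H. Lacoin, \emph{Wetting and layering for Solid-on-Solid I: identification of the wetting point and critical behavior}, arXiv:1703.06162.
\bibitem{MMS} A. Messager, S. Miracle-Sol\'e, \emph{Correlation functions and boundary conditions in the Ising ferromagnet}, J. Stat. Phys. 17 (1977), 245--262.
\bibitem{MP} P. Mi{\l}o\'s, R. Peled, \emph{Delocalization of two-dimensional random surfaces with hard-core constraints}, Comm. Math. Phys. 340 (2015), 1--46.
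\bibitem{Pf} C.-E. Pfister, \emph{On the symmetry of the Gibbs states in two dimensional lattice systems}, Comm. Math. Phys. 79 (1981), 181--188.
\bibitem{Pr} A. Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) 34 (1973), 335--343.
\bibitem{Se} M. Sellke, \emph{Localization of random surfaces with monotone potentials and an FKG-Gaussian correlation inequality}, arXiv:2402.18737.
\bibitem{Sh} S. Sheffield, \emph{Random surfaces}, Ast\'erisque 304 (2005).
\bibitem{V04} Y. Velenik, \emph{Entropic repulsion of an interface in an external field}, Probab. Theory Related Fields 129 (2004), 83--112.
\bibitem{V06} Y. Velenik, \emph{Localization and delocalization of random interfaces}, Probab. Surv. 3 (2006), 112--169.
\bibitem{V07} Y. Velenik, \emph{Wetting of gradient fields: pathwise estimates}, arXiv:0706.1632.
\end{thebibliography}
\end{document}
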